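\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}_2}
\newcommand{\CPb}{\overline{\mathbb{CP}}_2}
\newcommand{\s}{\mathfrak s}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[$G$-monopole classes and exotic actions]{$G$-monopole classes on connected sums and exotic actions of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a closed oriented 4-manifold $N$, and attach a copy of a 4-manifold $M$ at each point of a free orbit. We compute the integral $G$-monopole invariants of the result for every action and every equivariant Spin$^c$ structure. The answer is the Seiberg-Witten invariant of $M$, shifted by a Dirac index of $N/G$. We prove that this index can be made zero when $N/G$ is a negative definite Spin$^c$ orbifold with isotropy groups in $U(2)$, and that the condition on isotropy cannot be omitted. This gives a necessary and sufficient condition for nonvanishing when $G$ is abelian or of odd order.

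As a consequence of these results and a construction of branched covers, every nontrivial finite group has infinitely many exotic non-free actions on some $a\CP\# b\CPb$ whose restrictions to each proper subgroup are smoothly equivalent.
\end{abstract}
\maketitle

\section{Introduction}

A metric and a Spin$^c$ structure $\s$ on a smooth closed oriented 4-manifold $M$ determine the Seiberg-Witten equations
$$D_A\Phi=0,\qquad F_A^+=\Phi\otimes\Phi^*-\tfrac{|\Phi|^2}{2}\,\mathrm{Id},$$
and $c_1(\s)$ is a \emph{monopole class} when they can be solved whatever the metric. The Seiberg-Witten invariant $SW_{M,\s}$ detects such classes, but it vanishes on the sum of two manifolds with $b_2^+>0$. The stable cohomotopy invariant $BF_{M,\s}$ of Bauer and Furuta \cite{BF,Bau} survives on some of these sums.

More survives if a finite group $G$ permutes the summands and only invariant metrics are considered. Counting invariant solutions gives the \emph{$G$-monopole invariant} $SW^G$ of Ruan \cite{Ru}. Its stable cohomotopy version $\overline{BF}^G$ was introduced by Sung \cite{S1}, along with the following notion, which both invariants detect.

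\begin{defn}
The first Chern class of a $G$-equivariant Spin$^c$ structure is a \emph{$G$-monopole class} if each $G$-invariant metric carries a $G$-invariant solution of the Seiberg-Witten equations.
\end{defn}

Throughout, $M$ and $N$ are smooth closed oriented connected 4-manifolds, and $G$ is a group of order $k$ acting on $N$ smoothly, effectively and preserving the orientation. We write $b_i(N)^G$ and $b_2^\pm(N)^G$ for the Betti numbers of $H^*(N;\R)^G$. Attaching copies of $M$ along a free orbit gives a $G$-manifold
$$\bar M=N\#kM .$$
An equivariant Spin$^c$ structure always includes the lift of the action. Every such structure $\bar\s$ on $\bar M$ is glued from an equivariant structure $\s_N$ on $N$ and a structure $\s$ on $M$.

The main theorem of \cite{S1} says that, for $b_2^+(M)>1$, nontriviality of $SW_{M,\s}$ mod 2 and of $BF_{M,\s}$ passes to the corresponding invariants of $(\bar M,\bar\s)$. It assumes that $G$ is cyclic, that the action is free or has a fixed point, that $b_2^+(N)=0$, that $N$ has an invariant metric of positive scalar curvature, and that $c_1^2(\s_N)=-b_2(N)$. Non-cyclic groups are allowed, with the remaining curvature and topological hypotheses, in \cite[Theorem 5.1]{S1} and \cite{S2}. Baraglia \cite{Bar1} later proved gluing formulas, with no curvature hypothesis, for equivariant invariants valued in group cohomology. For $\bar M$ his formula treats $G$ of prime order with $b_1=0$ and $b_2^+(N)^G=0$, and it is expressed through the equivariant Dirac index of $N$.

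We compute $SW^G$ in general, and then decide for a large class of actions whether it is nonzero. Put
$$\delta=\delta(\s_N)=\dim_\C(\operatorname{coker}D_A)^G-\dim_\C(\ker D_A)^G ,$$
where $D_A$ is an invariant Dirac operator of $\s_N$. Let
$$\mathbb A(M)=\Z[U]\otimes\wedge^*(H_1(M;\Z)/\mathrm{torsion}),\qquad \Lambda=\wedge^*(H_1(N/G;\Z)/\mathrm{torsion}).$$
Then $SW^G_{\bar M,\bar\s}$ is an integer-valued function on $\mathbb A(M)\otimes\Lambda$. Let $\omega$ generate the top degree $\nu=b_1(N)^G$ of $\Lambda$.

\begin{defn}
The action is \emph{unitary} if each isotropy group $G_x$ preserves a complex structure on $T_xN$ compatible with the orientation. No relation between different points is required.
\end{defn}

\begin{thm}\label{main}
Let $b_2^+(M)>1$, and let the finite group $G$ and its action on $N$ be arbitrary.
\begin{enumerate}
\item If $b_2^+(N)^G>0$, then $SW^G_{\bar M,\bar\s}=0$ for every $\bar\s$.
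\item If $b_2^+(N)^G=0$, then $\delta\ge0$ for every $\s_N$. For suitable homology orientations and all $\alpha\in\mathbb A(M)$,
$$SW^G_{\bar M,\bar\s}(\alpha\wedge\omega)=SW_{M,\s}(U^\delta\alpha)\quad\text{in }\Z,$$
while $SW^G_{\bar M,\bar\s}(\alpha\wedge\beta)=0$ for $\beta\in\Lambda$ of degree less than $\nu$. If $\delta=0$ and $BF_{M,\s}\ne0$, then $\overline{BF}^G_{\bar M,\bar\s}\neq0$.
\item If $b_2^+(N)^G=0$, the action is unitary, and $N$ has an equivariant Spin$^c$ structure, then it has one with $\delta=0$.
\end{enumerate}
Part {\rm(3)} is false without the word ``unitary''.
\end{thm}

\begin{cor}\label{iff}
Suppose that $b_2^+(M)>1$ and $SW_{M,\s}\ne0$ for some $\s$.
\begin{enumerate}
\item If $|G|$ is odd, then $\bar M$ has a nonzero $G$-monopole invariant if and only if $b_2^+(N)^G=0$.
\item If $G$ is abelian, or if the action is unitary, then $\bar M$ has a nonzero $G$-monopole invariant if and only if $b_2^+(N)^G=0$ and $N$ has an equivariant Spin$^c$ structure.
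\end{enumerate}
Whenever these conditions hold, $\bar M$ has a $G$-monopole class.
\end{cor}

Sung's hypotheses force $\delta=0$ (Proposition \ref{auto}). So part (2) of the theorem contains his result, and it gives the equality over $\Z$ which he expected from a conjecture on orientations \cite[\S4]{S1}. Parts (1) and (2) are proved by known methods: Bauer's gluing theorem, used as in \cite[\S5]{S1}, and a localization argument of the kind found in \cite{BF,Bar1}.

The main new point is part (3), a form of Donaldson's theorem for orbifolds in which $N$ itself may be indefinite. For groups of prime order acting on a definite $N$, much finer information is known; see \cite{Bar2} and its references. Our proof glues in resolutions and applies Donaldson's theorem, a device familiar for isolated singularities \cite{Li,JP}. Here it must be combined with a comparison of indices along singular surfaces.

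We apply the theorem to exotic actions. Two actions are \emph{topologically}, respectively \emph{smoothly, equivalent} if they are conjugate by a homeomorphism, respectively a diffeomorphism. Ue \cite{Ue} found exotic free actions of every nontrivial finite group. Non-free examples are known for cyclic groups \cite{FSS,Bar1}, with much recent work on involutions \cite{Mi,JT}, and for $\Z_k\oplus H$ with $H$ acting freely on $S^3$ \cite{S1}. Kim and Ruberman \cite{KR2} gave exotic actions of $\Z_m\oplus\Z_n$ which are smoothly equivalent on each factor. We obtain all finite groups, and all proper subgroups at once.

\begin{thm}\label{exotic}
For every nontrivial finite group $G$, some $a\CP\#b\CPb$ carries infinitely many smooth effective $G$-actions with the following properties.
\begin{enumerate}
\item In each action, every element of $G$ fixes a surface pointwise.
\item The actions are all topologically equivalent.
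\item No two are smoothly equivalent, even up to an automorphism of $G$.
\item For each proper subgroup $H$, their restrictions to $H$ are all smoothly equivalent.
\end{enumerate}
\end{thm}

The input is that every finite group acts on a simply connected $N$ with negative definite quotient (Theorem \ref{allG}). We do not determine which non-unitary actions admit $\delta=0$, and we give no bound on $a$ and $b$.

\section{$G$-monopole invariant and the quotient orbifold}

Our orbifolds are oriented and effective, so their local groups lie in $SO(4)$. Their homology is that of the underlying space $|Y|$. Equivariant Spin$^c$ structures on $N$, and their invariant connections and spinors, are the same as the corresponding objects on the orbifold $X=N/G$. The quotient of $\bar M$ is $X\#M$, the sum being taken at a regular point.

Let $Y$ be a closed connected 4-orbifold with a Spin$^c$ structure $\mathfrak t$. Hodge theory, elliptic and Sobolev estimates, the Weitzenb\"ock formula and the maximum principle hold in uniformizing charts. Seiberg-Witten theory and its finite-dimensional approximation are therefore available on $Y$; see \cite{Bal,FF}, and \cite[\S\S2--3]{S1} for global quotients. The gauge group has $H^1(|Y|;\Z)$ as its group of components. Thus the Picard torus is
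$$\Pic(Y)=H^1(|Y|;\R)/H^1(|Y|;\Z),\qquad H^*_{S^1}(\Pic(Y);\Z)=\mathbb A(Y).$$
Here $S^1$ acts trivially, and $U$ is the Euler class of its standard representation. When $b_2^+(Y)>1$, integration over the moduli space gives $SW_{Y,\mathfrak t}:\mathbb A(Y)\to\Z$. In these terms
$$SW^G_{\bar M,\bar\s}=SW_{X\#M,\bar\s},\qquad \overline{BF}^G_{\bar M,\bar\s}=BF_{X\#M,\bar\s}.$$

\begin{rmk}
In \cite{S1,S2} the one-dimensional classes are taken in $\bar M$ and not in the quotient. That invariant is ours composed with $H_1(\bar M)\to H_1(\bar M/G)$. This map is rationally onto, so the two invariants vanish together over $\Z$. It is onto if there is a fixed point, and then they also vanish together mod 2. For free actions the choice matters. If $\Z_k$ rotates the first factor of $N=S^1\times S^3$, the circle upstairs maps to $k\omega$. For even $k$, the mod 2 statement of \cite{S1} should therefore be read with classes from the quotient.
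\end{rmk}

Write $\ind(Y,\mathfrak t)$ for the complex index of the Dirac operator, so that $\delta(\s_N)=-\ind(X,\s_N)$. Kawasaki's theorem \cite{Ka} expresses it as a sum of integrals of local forms. Hence it changes sign with the orientation, and it is multiplied by the degree under a finite unbranched cover of $|Y|$. Moreover, if compact Spin$^c$ orbifolds $Y_1$ and $Y_2$ have the same boundary as $-Y_0$, then
\begin{equation}\label{exc}
\ind(Y_0\cup Y_1)-\ind(Y_0\cup Y_2)=\ind(Y_1\cup-Y_2).
\end{equation}
In particular the index is additive under connected sums.

\section{Bauer-Furuta invariant of an orbifold}

As in \cite{BF}, the class $BF_{Y,\mathfrak t}$ is represented by a pointed $S^1$-map of one-point compactifications
$$f_Y:V_Y^+=(E\oplus\R^m)^+\longrightarrow(\C^a\oplus\R^m\oplus\R^b)^+,\qquad b=b_2^+(Y).$$
Here $E$ is a complex vector bundle of rank $r$ over $\Pic(Y)$, and $E-\C^a$ is the index bundle of the Dirac operators. The circle acts by scalars on the complex summands and trivially on the real ones. On the fixed set, $f_Y$ is fiberwise the inclusion of $\R^m$.

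Suppose $b>1$ and take $0\ne\varepsilon\in\R^b$. The circle acts freely near the compact set $f_Y^{-1}(\varepsilon)$, so an equivariant perturbation makes $\varepsilon$ a regular value. Then
\begin{equation}\label{SWBF}
SW_{Y,\mathfrak t}(\gamma)=\int_{f_Y^{-1}(\varepsilon)/S^1}\gamma,\qquad\gamma\in\mathbb A(Y);
\end{equation}
see \cite{BF,Bau2,BK}.

We use Bauer's connected sum theorem \cite[Theorem 1.1]{Bau} in the form
\begin{equation}\label{smash}
BF_{X\#M,\bar\s}=BF_{M,\s}\wedge BF_{X,\s_N}\quad\text{over }\Pic(M)\times\Pic(X).
\end{equation}
Bauer states it for manifolds. His homotopies are built from cut-off functions on necks $S^3\times[-L,L]$, which here lie in the regular part, and away from the necks he uses only the analytic facts listed in Section 2. The extension to $X=N/G$ is the first part of the proof of \cite[Theorem 5.1]{S1}, where no hypothesis on the curvature, $b_2^+$ or $c_1$ of $N$ enters.

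Let $\tau$ and $\tau_Y$ be the equivariant Thom classes of the target and the source of $f_Y$. Define $\theta_Y\in\mathbb A(Y)$ by $f_Y^*\tau=\theta_Y\tau_Y$. The first half of the next lemma is the argument by which Bauer and Furuta recover Donaldson's theorem.

\begin{lem}\label{theta}
Let $Y$ be a closed connected Spin$^c$ 4-orbifold.
\begin{enumerate}
\item If $b_2^+(Y)>0$, then $\theta_Y=0$. If $b_2^+(Y)=0$, then $\ind(Y,\mathfrak t)\le0$.
\item If $X=N/G$ and $b_2^+(X)=0$, then $\theta_X=U^\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Restricting $f_Y^*\tau=\theta_Y\tau_Y$ to the fixed set gives
\begin{equation}\label{loc}
\theta_Y\cdot\big(U^r+c_1(E)U^{r-1}+\dots+c_r(E)\big)=
\begin{cases}U^a&\text{if }b=0,\\ 0&\text{if }b>0.\end{cases}
\end{equation}
The second factor is monic in $U$, so it is not a zero divisor. This gives $\theta_Y=0$ for $b>0$. For $b=0$ the class $\theta_Y$ is nonzero and has degree $2(a-r)$, so $r-a\le0$.

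For (2) it remains to show that $c_j(E)=0$ for $j>0$. Let $\mathcal P$ be the pull-back to $N\times\Pic(X)$ of the Poincar\'e line bundle on $|X|\times\Pic(X)$. Then $c_1(\mathcal P)=\sum x_i\times t_i$, with $x_i\in H^1(N;\R)^G$ and $t_i\in H^1(\Pic(X);\R)$. Each $x_ix_j$ has square zero and lies in the definite space $H^2(N;\R)^G$, so it is zero. Hence $\operatorname{ch}\mathcal P=1+c_1(\mathcal P)$.

An element $h\in G$ acts trivially on $\mathcal P$ over its fixed set $N^h$. The fixed point formula for families \cite{LM} therefore reads
$$\operatorname{ch}(E-\C^a)=\frac1k\sum_{h\in G}\int_{N^h}\kappa_h\,(1+c_1(\mathcal P)),$$
where $\kappa_h$ is an even class on $N^h$. The components of $N^h$ have even dimension, so $c_1(\mathcal P)$ contributes nothing. Thus $\operatorname{ch}E$ is constant. The cohomology of a torus has no torsion, so all $c_j(E)$ with $j>0$ vanish.
\end{proof}

\section{Connected sums and $G$-monopole invariant}

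\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
By \eqref{smash} we may apply \eqref{SWBF} to $f_M\wedge f_X$. We use the value $(\varepsilon,0)$, where $\varepsilon$ is a regular value for $f_M$ as in \eqref{SWBF}. The set $Z=f_M^{-1}(\varepsilon)$ is a closed free $S^1$-manifold, and $(Z\times V_X)/S^1$ is a vector bundle over $Z/S^1\times\Pic(X)$. The moduli space is the zero set of $f_X$ in the total space of this bundle. After a perturbation, it is Poincar\'e dual to the compactly supported class $f_X^*\tau=\theta_X\tau_X$. Integration along the fibers gives, with the product orientation,
$$SW^G_{\bar M,\bar\s}(\gamma)=\int_{Z/S^1\times\Pic(X)}\theta_X\,\gamma .$$
If $b_2^+(N)^G>0$, this vanishes by Lemma \ref{theta}. Otherwise $\delta\geq0$ and $\theta_X=U^\delta$, so
$$SW^G_{\bar M,\bar\s}(\alpha\wedge\beta)=SW_{M,\s}(U^\delta\alpha)\int_{\Pic(X)}\beta .$$
This is the required formula.

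Now let $b_2^+(N)^G=0$ and $\delta=0$. Over one point of $\Pic(X)$, the map $f_X$ is an $S^1$-self-map of $(\C^a\oplus\R^m)^+$ which is the identity on the fixed sphere. The whole sphere is obtained from the fixed one by attaching free cells $S^1\times e^j$ with $j<2a+m$. Since $\pi_j(S^{2a+m})=0$ in this range, the map is equivariantly homotopic to the identity. By \eqref{smash}, the restriction of $\overline{BF}^G_{\bar M,\bar\s}$ to $\Pic(M)\times\{\mathrm{pt}\}$ is then $BF_{M,\s}$. This proves the last claim of (2).
\end{proof}

When $\overline{BF}^G$ is nonzero, so is the full $(G\times S^1)$-equivariant Bauer-Furuta invariant \cite[\S3]{S1}. The following proposition completes the comparison with Sung's theorem. It does not assume that the action is unitary.

\begin{prop}\label{auto}
We have $\delta(\s_N)=0$ in each of the following cases:
\begin{enumerate}
\item $b_2^+(N)=0$ and $c_1^2(\s_N)=-b_2(N)$;
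\item $b_2(N)^G=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), let $I$ be the Dirac index as a virtual representation of $G$. Its dimension is $(c_1^2-\sigma)/8=0$. Let $C\subset G$ be cyclic, and apply Lemma \ref{theta}(1) to $N/C$ with $\s_N$ twisted by each character of $C$. This shows that all multiplicities in $I|_C$ are nonpositive. They add up to zero, so $I|_C=0$. The character of $I$ therefore vanishes identically, and $I=0$.

In case (2), apply Lemma \ref{theta}(1) to $X$ with both orientations.
\end{proof}

\section{Spin$^c$ structures of index zero}

We first show that the index does not see a smooth singular surface. Let $\Sigma$ be a component of the singular set of a closed orbifold $Y$. Assume that $\Sigma$ is a closed surface along which the local group is the rotation group $\Z_n$. A tubular neighborhood $D$ has fiber $D^2/\Z_n$, and $z\mapsto z^n$ identifies it with an ordinary disk bundle $D'$. Replacing $D$ by $D'$ gives an orbifold $Y'$ in which $\Sigma$ is regular, together with a map $p:Y\to Y'$ that is the identity on underlying spaces.

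\begin{lem}\label{forget}
Suppose that $\Sigma$ is orientable or that $n$ is odd. For every Spin$^c$ structure $\mathfrak t'$ on $Y'$ there is a structure $\mathfrak t$ on $Y$ with $\ind(Y,\mathfrak t)=\ind(Y',\mathfrak t')$. If $\Sigma$ is orientable, every Spin$^c$ structure on $Y$ arises in this way.
\end{lem}

\begin{proof}
Suppose first that $\Sigma$ is oriented. Make $\Sigma$ a Riemann surface and its normal bundle in $Y'$ holomorphic. Let $R'\supset D'$ be the ruled surface obtained by completing this bundle. Let $R\supset D$ be the complex orbifold with underlying surface $R'$ and charts $(w,z)\mapsto(w,z^n)$ along $\Sigma$. Denote the canonical Spin$^c$ structures of $R$ and $R'$ by $\mathfrak c$ and $\mathfrak c'$. Let $\mathcal L$ be the orbifold line bundle of the divisor given in these charts by $z=0$. It has a natural trivialization off $\Sigma$.

On $D'$ we have $\mathfrak t'=\mathfrak c'\otimes L$, and we may take $L$ to be pulled back from a holomorphic line bundle on $\Sigma$. For $0\le j<n$, define $\mathfrak t_j$ to be $\mathfrak t'$ off $\Sigma$ and $\mathfrak c\otimes p^*L\otimes\mathcal L^j$ on $D$. Two applications of \eqref{exc} give
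$$\ind(Y,\mathfrak t_j)-\ind(Y',\mathfrak t')=\ind(D\cup-D')=\chi(R,p^*L\otimes\mathcal L^j)-\chi(R',L),$$
where $\chi$ is the index of the Dolbeault complex. An invariant local holomorphic section of $\mathcal L^j$ is a $\Z_n$-invariant function with a pole of order at most $j$ along $z=0$. Since $j<n$, it is just a holomorphic function of $(w,z^n)$. The two Dolbeault complexes therefore resolve the same sheaf on $R'$, and the difference is zero.

Conversely, any structure on $Y$ restricts to $\mathfrak c\otimes L_1$ on $D$, for some orbifold line bundle $L_1$. For one value of $j$ the local group acts trivially on $L_1\otimes\mathcal L^{-j}$. This bundle then descends to $D'$, so the structure is of the form $\mathfrak t_j$.

Now let $n$ be odd, and take $j=(n-1)/2$ in the oriented case. The ramification formula $K_R=p^*K_{R'}\otimes\mathcal L^{n-1}$ shows that the identification of determinant lines off $\Sigma$ extends to $\det\mathfrak t_j=p^*\det\mathfrak t'$. A Spin$^c$ structure with given determinant is a double cover of the fiber product of the frame bundle with the determinant circle bundle. A double cover has at most one extension across a submanifold of codimension two. Thus $\mathfrak t_j$ is the unique extension of $\mathfrak t'|_{Y-\Sigma}$ with determinant $p^*\det\mathfrak t'$.

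This description is local and does not involve the orientation of $\Sigma$. So it also defines a structure $\mathfrak t$ when $\Sigma$ is nonorientable. The difference of indices is again $\ind(D\cup-D')$. This number is doubled on passing to the orientation cover of $\Sigma$, where we have shown it to be zero.
\end{proof}

Call an orbifold \emph{unitary} if each local group is conjugate in $SO(4)$ to a subgroup of $U(2)$. The fixed space of a subgroup of $U(2)$ is complex. So the singular set of a closed unitary orbifold consists of finitely many \emph{vertices}, where the local group fixes only the origin, and of possibly punctured \emph{singular surfaces}, along which the local group is a cyclic group of rotations. The order of this group is called the \emph{order} of the surface.

\begin{thm}\label{sharp}
For a closed connected unitary 4-orbifold $Y$ with $b_2^+(Y)=0$, the following are equivalent.
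\begin{enumerate}
\item $Y$ has a Spin$^c$ structure.
\item Every singular surface of even order is orientable.
\item $Y$ has a Spin$^c$ structure of index zero.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). Assume (1), and consider a singular surface of even order. At each of its points the local group has a unique involution. This involution acts nontrivially on $\Lambda^2_+$, so it acts on the positive spinors $W_+$ with eigenvalues $1$ and $-1$. The eigenline for $1$ determines an invariant orthogonal complex structure on the tangent space, and hence an orientation of the fixed plane. This orientation varies continuously, which proves (2).

Assume (2). Each vertex $x$ has a neighborhood $B_x=B^4/\Gamma$ with $\Gamma\subset U(2)$, and the complex orientation agrees with that of $Y$. The normal surface $\C^2/\Gamma$ is smooth away from the origin, and the singular surfaces are complex curves in it. Resolve the origin, and continue to blow up over it until the proper transforms of these curves are smooth and pairwise disjoint. Give each proper transform the order of the original curve, and put no orbifold structure along the exceptional curves. The preimage of $B_x$ is then an orbifold $C_x$ with $\partial C_x=\partial B_x$. Its underlying space is smooth and has negative definite intersection form \cite{Mu}.

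Let $\hat Y$ be obtained from $Y$ by replacing every $B_x$ with $C_x$. The underlying spaces of the $\partial B_x$ are rational homology spheres, so
$$b_2^+(\hat Y)=0,\qquad b_2^+(C_x\cup-B_x)=0 .$$
The singular set of $\hat Y$ is a closed embedded surface, obtained from the singular surfaces of $Y$ by filling in punctures. Its components of even order are therefore orientable.

Removing the orbifold structure along this surface leaves a smooth closed 4-manifold with $b_2^+=0$. By Donaldson's theorem \cite{Do}, which holds for any fundamental group, its intersection form is diagonal. So it has a Spin$^c$ structure with $c_1^2=-b_2$, that is, of index zero. Applying Lemma \ref{forget} to each component gives a structure $\hat{\mathfrak t}$ of index zero on $\hat Y$.

On $\partial B_x$, the structure $\hat{\mathfrak t}$ differs from the canonical one by a $\Gamma$-equivariant line bundle on $S^3$. Since $H^2_\Gamma(S^3;\Z)=H^2(B\Gamma;\Z)$, this bundle comes from a character of $\Gamma$ and extends over $B_x$. We thus obtain Spin$^c$ structures on $Y$ and on each $C_x\cup-B_x$. By \eqref{exc},
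$$0=\ind(\hat Y)=\ind(Y)+\sum_x\ind(C_x\cup-B_x).$$
Every term on the right is nonpositive by Lemma \ref{theta}(1). Hence $\ind(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3) and Corollary \ref{iff}]
Part (3) is Theorem \ref{sharp} for $Y=N/G$. With parts (1) and (2), it gives the corollary for unitary actions.

A finite subgroup of $SO(4)$ preserves a complex structure compatible with the orientation exactly when it fixes a nonzero vector of $\Lambda^2_+$. If $G$ is abelian and $N$ has an equivariant Spin$^c$ structure, then $G_x$ has an eigenline in $W_+$, so the action is unitary. If $|G|$ is odd, the image of $G_x$ in $SO(\Lambda^2_+)=SO(3)$ is cyclic, so again the action is unitary. In the odd case condition (2) of Theorem \ref{sharp} is vacuous, so the Spin$^c$ structure exists when $b_2^+(N)^G=0$.
\end{proof}

\section{Examples of $(N,\s_N)$}

We construct $N$ as a branched cover, using a variant of Brand's classifying spaces \cite{Br}. Let $G$ be nontrivial. For $1\ne g\in G$ of order $n$, let $D_g$ be the disk bundle of degree $n$ over a copy $P_g$ of $\CP$. The group $\pi_1(\partial D_g)=\Z_n$ is generated by the fiber circle. Attach $D_g$ to $BG$ by a map $\partial D_g\to BG$ that sends this circle to $g$, and put
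$$\Omega=BG\cup\bigcup_{g\ne1}D_g .$$
This space is simply connected, and $\Omega-\bigcup P_g$ deformation retracts to $BG$.

Let $f$ be a map from an oriented 4-manifold $Z$ to $\Omega$, transverse to every $P_g$. It gives an oriented surface $F=f^{-1}(\bigcup P_g)$ and a homomorphism $\rho:\pi_1(Z-F)\to G$. The positive meridians of $f^{-1}(P_g)$ are sent to conjugates of $g$.

For $v\in\pi_2(\Omega)$, put $q(v)=v\circ\eta\in\pi_3(\Omega)$, where $\eta$ is the Hopf map.

\begin{lem}\label{Q}
The set $Q$ of finite sums $q(v_1)+\dots+q(v_r)$ is a subgroup of finite index in $\pi_3(\Omega)$.
\end{lem}

\begin{proof}
Recall that $q(mv)=m^2q(v)$ and $q(v+w)=q(v)+q(w)+[v,w]$, where the Whitehead product $[v,w]$ is bilinear. Let $e_g$ be the class of a line in $P_g$. Then $q(e_g)=0$, because $\pi_3(\CP)=0$.

The group $H_2(BG)$ is finite, and $e_g$ maps to a nonzero multiple of the generator indexed by $g$ in $H_2(\Omega,BG)=\bigoplus_{g\neq1}\Z$. So for each $v\in\pi_2(\Omega)=H_2(\Omega)$ we can write $mv=\sum a_ge_g$ with $m\ge1$. Fix an ordering of $G$. Then $m^2q(v)=\sum_{g<h}a_ga_h[e_g,e_h]$, and therefore
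$$-q(v)=(m^2-1)q(v)+\sum_{g<h}q(a_ge_g-a_he_h)\in Q .$$
Thus $Q$ is a subgroup.

Whitehead's exact sequence \cite{Wh} now gives $\pi_3(\Omega)/Q\cong H_3(\Omega)$. Since $H_3(\Omega,BG)=\bigoplus H_1(P_g)=0$, this is a quotient of the finite group $H_3(BG)$.
\end{proof}

Surfaces with prescribed complementary group in simply connected 4-manifolds were constructed in \cite{KR1}. We need the ambient manifold to be definite.

\begin{thm}\label{allG}
For every nontrivial finite group $G$ there are an integer $r$ and a closed oriented surface $F\subset Z=r\CPb$ such that $\pi_1(Z-F)\cong G$ and the meridians of $F$ represent exactly the nontrivial elements.

For any such $F$, the associated branched cover $N$ is a simply connected $G$-manifold with $b_2^+(N)^G=0$, and it has an equivariant Spin$^c$ structure with $\delta=0$.
\end{thm}

\begin{proof}
Consider all pairs and triples $(g_1,\dots,g_l)$ of nontrivial elements with product $1$. For each, map a sphere with $l$ holes to $BG$ so that the standard generators go to $g_1,\dots,g_l$, and fill the holes with fibers of $D_{g_1},\dots,D_{g_l}$. Call the resulting based maps $v_1,\dots,v_s:S^2\to\Omega$. By Lemma \ref{Q}, this list extends to $v_1,\dots,v_r$ with $\sum q(v_i)=0$.

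The manifold $Z=r\CPb$ is obtained from its $r$ exceptional spheres, joined by arcs to a base point, by attaching a 4-cell. The attaching map is, up to sign, the sum of the Hopf maps. Hence the $v_i$ extend to a map $f:Z\to\Omega$. Make $f$ transverse to the $P_g$ without changing it on the first $s$ spheres or their arcs. We obtain $F$ and $\rho$ as above. For each chosen tuple, the corresponding sphere provides positive based meridians $m_1,\dots,m_l$ with
\begin{equation}\label{rel}
\rho(m_i)=g_i,\qquad m_1\cdots m_l=1\ \text{ in }\pi_1(Z-F).
\end{equation}

Since $Z$ is simply connected, $\pi_1(Z-F)$ is generated by finitely many positive based meridians. Include those of \eqref{rel} among them. If two generators $m,m'$ have the same image under $\rho$, add a tube to $F$ along the arc given by their base paths, respecting the orientation. The effect on the group is to impose the relation $m=m'$ \cite{Bo}, so $\rho$ descends.

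After finitely many such steps the group is generated by meridians $m_g$, one for each $g\ne1$, with $\rho(m_g)=g$. Put $m_1=1$ for the identity element. By \eqref{rel}, $g\mapsto m_g$ is a homomorphism. It is onto, and $\rho$ is a left inverse. Thus $\rho$ is an isomorphism.

The universal cover of $Z-F$ completes to a closed simply connected smooth $G$-manifold $N$ with $|N/G|=Z$. The orbifold $N/G$ is unitary and its singular surfaces are orientable, so Theorem \ref{sharp} applies.
\end{proof}

The same method proves the last sentence of Theorem \ref{main}.

\begin{prop}
The binary icosahedral group $G$ acts on some $N$ with $b_2^+(N)^G=0$ in such a way that equivariant Spin$^c$ structures exist and all have $\delta>0$. In particular, every $G$-monopole invariant of $N\#120K3$ vanishes.
\end{prop}

\begin{proof}
Orient the Poincar\'e sphere $S^3/G$ as the boundary of the negative definite $E_8$ plumbing $W'$. It also bounds the trace $W$ of $(-1)$-surgery on the left-handed trefoil. Close up $W$ and $W'$ by a cone to get orbifolds $Y$ and $Y'$ with $b_2^+=0$. The unique Spin$^c$ structure of $S^3/G$ extends over the cone.

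Give $W'$ its spin structure and $W$ any Spin$^c$ structure. Then $W\cup-W'$ has signature $7$ and $c_1^2\le-1$. By \eqref{exc} and Lemma \ref{theta}(1),
$$\ind(Y)=\ind(Y')+\tfrac18(c_1^2-7)\le-1 .$$

The classifying map $\partial W\to BG\subset\Omega$ extends over $W$ minus a ball, because $\Omega$ is simply connected and only one 2-cell is involved. Let $o\in\pi_3(\Omega)$ be the class of its restriction to the boundary of the ball. By Lemma \ref{Q}, $mo\in Q$ for some $m\ge1$. Form the interior connected sum $Z=mW\#r\CPb$. The obstruction to extending the boundary map over $Z$ is $mo\pm\sum q(v_i)$, where the $v_i$ are the freely chosen maps on the exceptional spheres. So the extension exists for some $r$.

We obtain a connected $G$-cover of $Z$, branched along a closed oriented surface $F$ in the interior, whose boundary consists of $m$ copies of $S^3$ with linear actions. Fill these with balls to get $N$. Removing the orbifold structure along $F$ from $N/G$ gives $mY\#r\CPb$. By Lemma \ref{forget}, $N/G$ has Spin$^c$ structures, and each has index at most $-m$. The last claim follows from Theorem \ref{main}(2), since $SW_{K3,\s}(U^d)=0$ for $d>0$.
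\end{proof}

\section{Exotic group actions}

Let $K_j$ be the twist knot with Alexander polynomial $-jt+(2j+1)-jt^{-1}$. Let $K3_{K_j}$ be the result of knot surgery along an elliptic fiber, and put $M_j=K3_{K_j}\#\CPb$. We use three known facts.
\begin{itemize}
\item The $M_j$ are simply connected with isomorphic intersection forms, so there are orientation-preserving homeomorphisms between them. These can be taken to be the identity on a chosen ball \cite{FQ}.
\item The manifolds $M_j\#(S^2\times S^2)$ are all diffeomorphic \cite{Ak,Au}. Since $M_j$ is not spin, it does not matter whether the twisted or the untwisted sphere bundle is used.
\item The number $\mu_j=\max_{\s,d}|SW_{M_j,\s}(U^d)|$ is finite. It is at least $2j+1$, by the knot surgery formula \cite{FS} and the blow-up formula.
\end{itemize}
Pass to a subsequence, and renumber it, so that the $\mu_j$ are distinct.

\begin{thm}\label{family}
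Suppose that $b_2^+(N)^G=0$ and that $N$ has an equivariant Spin$^c$ structure with $\delta=0$. Then the $G$-manifolds $\bar M_j=N\#kM_j$ are all equivariantly homeomorphic. No two are equivariantly diffeomorphic, even up to an automorphism of $G$.

If $H\subset G$ is a subgroup and the regular part of $N/H$ contains a punctured $S^2\times S^2$, then the $\bar M_j$ are all $H$-equivariantly diffeomorphic.
\end{thm}

\begin{proof}
For the first claim, use the same homeomorphism $M_i\to M_j$ on each of the $k$ summands.

By Theorem \ref{main}(2), the largest absolute value of $SW^G_{\bar M_j,\bar\s}(U^d\omega)$, over all $\bar\s$ and $d$, is $\mu_j$. This number depends only on the oriented quotient orbifold. No equivariant diffeomorphism reverses the orientation, because $b_2^+(\bar M_j)^G=3$ and $b_2^-(\bar M_j)^G\ge20$. This proves the second claim.

For the last claim, note that $\bar M_j/H=(N/H)\#[G:H]M_j$. The regular part of $N/H$ is connected. So an isotopy in it, which lifts to $N$, moves all the attaching balls into the punctured $S^2\times S^2$. Replacing one summand at a time gives
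$$(S^2\times S^2)\#[G:H]M_i\cong(S^2\times S^2)\#[G:H]M_j .$$
This diffeomorphism preserves the orientation, since the signature is nonzero, and so we may assume it is the identity on a ball. We obtain a diffeomorphism $\bar M_i/H\to\bar M_j/H$ which is the identity outside a simply connected piece of the regular part. The covering is trivial over that piece, so the diffeomorphism lifts $H$-equivariantly.
\end{proof}

The required copies of $S^2\times S^2$ come from the Montesinos twin \cite{Mo}. In the unit sphere $S^4\subset\C^2\times\R$, with coordinates $(z,w,t)$, put
$$T=\{|z|=|w|,\ t=0\},\qquad S_1=\{w=0\},\qquad S_2=\{z=0\}.$$
The spheres $S_1$ and $S_2$ have trivial normal bundles, miss the unknotted torus $T$, and meet transversally at the two poles. The disk on which $z$ and $w$ are real and nonnegative meets $T$ once, transversally. Its boundary is therefore a meridian of $T$. This boundary runs from the north pole to the south pole in $S_1$ and returns in $S_2$.

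\begin{proof}[Proof of Theorem \ref{exotic}]
Take $(Z,F)$ from Theorem \ref{allG}. For each $g\ne1$, form the connected sum of pairs with $(S^4,T)$ at a point of $F$ with meridian $g$. On the $S^4$ side, do this away from $S_1\cup S_2$. These sums change neither $Z$ nor $\pi_1(Z-F)$. Let $N$ be the branched cover for the new surface, still called $F$. By Theorem \ref{allG}, it satisfies the hypotheses of Theorem \ref{family}, and every element of $G$ fixes a surface in it.

Let $H$ be a proper subgroup and choose $g\notin H$. The regular part of $N/H$ contains the covering of $Z-F$ that corresponds to $H$. The pair $S_1,S_2$ attached for $g$ lies in $Z-F$, and for a suitable base path its loop through the two poles represents $g$. Lift both spheres through the lift of the north pole determined by this path. Since $g\notin H$, the lifted spheres pass through different lifts of the south pole. They are thus embedded spheres of square zero that meet transversally in exactly one point, and a regular neighborhood of their union is a punctured $S^2\times S^2$.

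By Theorem \ref{family}, the $\bar M_j$ are $H$-equivariantly diffeomorphic for every proper $H$. Taking $H=1$, we may regard them as actions on the single manifold $\bar M_1$. These actions have properties (1)--(4).

It remains to identify the manifold. The pair $(S^4,T)$ is the double of a flat annulus pushed into $B^4$. Its $n$-fold cyclic branched cover is therefore the double of a 2-handlebody with $n-1$ handles and even form \cite{AK}, which is $(n-1)(S^2\times S^2)$ \cite{GS}. So one more sum with $(S^4,T)$, at a meridian of order $n$, adds $k(n-1)/n$ copies of $S^2\times S^2$ to $\bar M_1$, and it does not affect the argument above. The manifold $\bar M_1$ is simply connected, with an odd indefinite intersection form. By Wall's theorem \cite{Wa}, after enough such sums it is diffeomorphic to $a\CP\#b\CPb$.
\end{proof}

\begin{rmk}
In the examples of Theorem \ref{exotic}, the quotients are smooth manifolds with a branch surface, so their ordinary Seiberg-Witten invariants also distinguish the actions. Theorem \ref{family} does not need this. By Theorem \ref{sharp}, it applies to every action of a group of odd order with $b_2^+(N)^G=0$, whatever its singular set.
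\end{rmk}

\end{document}
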